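# Causal Effects with Spillovers and Non-compliance in Groups of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies randomized saturation experiments with one-sided non-compliance, in the random coefficients model of DiTraglia, García-Jimeno, O'Keeffe-O'Donovan and Sánchez-Becerra (2023). Their identification theorem treats each group's share of compliers as known. Their normal approximation requires the smallest group size $\underline n$ to grow faster than $G\log G$, where $G$ is the number of groups. We show that the same effects are identified from the observed data at every group size, and we determine when inference needs a growth condition. For linear and polynomial outcome models it needs none if the design has a saturation in $[1/2,1)$. The threshold $1/2$ is sharp. Below it, groups of order $\log G$ suffice, and this order cannot be reduced in general. For basis functions of Hölder smoothness $\beta$, we attain the error $G^{-1/2}+(\underline n\log G)^{-\beta/2}$ and give a matching lower bound.

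## 1 Introduction

A randomized saturation experiment first draws an offer probability for each group and then draws individual treatment offers (Hudgens and Halloran, 2008). When some people decline, the share of a person's neighbors who are treated depends on how many of them are compliers. That number may in turn be related to the spillover she experiences. DiTraglia, García-Jimeno, O'Keeffe-O'Donovan and Sánchez-Becerra (2023), henceforth DGOS, recover average direct and indirect effects of take-up in this setting by building instruments from the share of compliers.

This share is not observed. DGOS prove identification on the premise that it is known, and then replace it with the take-up rate among offered neighbors. With $G$ groups of size at least $\underline n$, they obtain consistency if $\log G/\underline n\to0$ and asymptotic normality if $G\log G/\underline n\to0$. The second condition is demanding. Their main simulation, calibrated to Crépon et al. (2013), has 235 groups of 116 people, so the ratio is about 11.

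One would like to keep their conclusions while deleting the premise and both growth conditions. We show that this is possible for identification and consistency. For inference it is possible in the leading case and impossible in general. There are three sets of results.

1. **Identification.** The effects are identified at every group size, for any basis functions, under the rank condition of DGOS (Theorem 1).

2. **Polynomial models.** These include the linear model that DGOS use in practice. If some saturation lies in $[1/2,1)$, an instrumental variables (IV) estimator is $\sqrt G$-consistent and asymptotically normal with no restriction on group size (Theorem 2). Otherwise $\underline n\ge A\log G$ suffices for a constant $A$. In that case, when compliance may be low, no estimator is uniformly $\sqrt G$-consistent if group size diverges more slowly than $\log G$ (Theorem 3).

3. **Smooth models.** For a basis of Hölder smoothness $\beta$, consistency needs no growth condition, and normality holds if $G/(\underline n\log\underline n)^\beta\to0$. Without a 100% saturation, the requirement falls further by a power of $\underline n$ (Theorem 4). Lower bounds show that neither statement can be substantially improved (Theorem 5).

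When groups are large, the asymptotically normal estimators have the same limit distribution as the infeasible estimator that knows the share of compliers.

Besides DGOS, the closest work is that of Kang and Imbens (2016) and Imai, Jiang and Malani (2021), whose effects are defined relative to the saturations in the design. Vazquez-Bare (2023) and Wu (2025) let take-up respond to peers' offers. The former treats pairs, or larger groups under restrictions on heterogeneity. The latter uses a threshold model of selection. We keep the model and the target parameters of DGOS.

Several ideas below come from elsewhere. Recovering means for latent compliance types by signed weights is due to Abadie (2003); Blackwell and Pashley (2023) treat joint types in factorial designs. Unbiased inversion of subsampling goes back to Goodman (1949). Our take-up counts have the same law as the data in lossy population recovery, where Polyanskiy, Suresh and Wu (2017) found a change of rate at sampling probability $1/2$. Their target is the probability of a single string, whereas ours is a slope on an endogenous regressor. Cortez, Eichhorn and Yu (2022) interpolate across treatment probabilities under interference. Pairing approximation with moment matching follows Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). For panel data, Dhaene and Weidner (2023) and Beyhum et al. (2026) obtain very small incidental parameter bias by approximate inversion of the likelihood.

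Section 2 sets out the model, Section 3 treats identification, Section 4 treats estimation and inference, and Section 5 concludes. All proofs are in the appendix.

## 2 Notation and Assumptions

Group $g=1,\dots,G$ has $N_g\ge2$ members and saturation $S_g$. For person $(i,g)$ we observe an offer $Z_{ig}$, take-up $D_{ig}$ and an outcome $Y_{ig}$. Her *neighbors* are the other members of her group, and $\bar D_{ig}$ is their take-up rate. The unobserved indicator $C_{ig}$ equals one for a complier and zero for a never-taker.

**Assumption 1 (Take-up and Outcomes).** $D_{ig}=C_{ig}Z_{ig}$, and
$$Y_{ig}=f(\bar D_{ig})'\big[(1-D_{ig})\theta_{ig}+D_{ig}\psi_{ig}\big].$$
Here $f:[0,1]\to\mathbb R^K$ is known and bounded, $K\ge2$, and $\theta_{ig},\psi_{ig}$ are random vectors.

The first equation combines one-sided non-compliance with individualized offer response. Let $\mathcal F_g$ be generated by $N_g$ and the types and coefficients of all members of group $g$. These may be arbitrarily dependent.

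**Assumption 2 (Design and Sampling).** Groups are iid, and members are labeled at random. The saturation is independent of $\mathcal F_g$ and takes each value $s$ in a finite set $\mathcal S\subset[0,1]$ with known probability $\pi_s>0$. Given $(S_g,\mathcal F_g)$, offers are iid Bernoulli$(S_g)$.

A saturation is *interior* if it lies in $(0,1)$. We write $s^*$ for the largest interior saturation and $\underline s$ for the smallest positive one. Let $\rho_g=N_g/\mathbb E N_g$. Averages over people are $\mathbb E_*[\,\cdot\,]=\mathbb E[\rho_g\,\cdot\,]$, and we assume that the coefficients have finite means.

From now on we drop the subscripts $(i,g)$ when no confusion can arise. For a given person, let

- $m=N_g-1$ be her number of neighbors;
- $k$ be the number of them who are compliers;
- $T$ be the number who are offered treatment and accept;
- $V$ be the number who are offered treatment and refuse.

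Thus $\bar D=T/m$, and only $k$ is unobserved. For $z\in\{0,1\}$, put $\omega_z(s)=\mathbb 1\{s>0\}s^z(1-s)^{1-z}$ and
$$Q_z(k,m)=\mathbb E\big[\omega_z(S)f(T/m)f(T/m)'\mid k,m\big].$$
The design determines this matrix for every integer $0\le k\le m$.

**Assumption 3 (Rank Condition).** $0<\mathbb E_*C<1$, and $Q_0,Q_1$ are invertible on the support of $(k,m)$.

The second part says that there is an interior saturation and that $f(0),f(1/m),\dots,f(k/m)$ span $\mathbb R^K$. It is unaffected by our omission of the 0% saturation from $Q_z$, so this is the rank condition of DGOS.

The targets are
$$\mathbb E_*[\theta],\qquad \mathbb E_*[\theta\mid C=0],\qquad \mathbb E_*[\theta\mid C=1],\qquad \mathbb E_*[\psi\mid C=1].\tag{1}$$
They determine all the effects in Theorem 3 of DGOS. These are the direct and indirect effects on the treated, and the indirect effects on the untreated and on the whole population with own treatment held at zero.

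## 3 Identification

### 3.1 Refusals as a Second Measurement

An *instrument* is a function $w_z(S,T,V,m)\in\mathbb R^K$ that vanishes when $S=0$. Define
$$M_z(k,m)=\mathbb E\big[\omega_z(S)\,w_z\,f(T/m)'\mid k,m\big],$$
and call $w_z$ *exact* if $M_z=I$ on the support of $(k,m)$.

The infeasible instrument of DGOS is
$$w_z^\circ=\mathbb 1\{S>0\}\,Q_z(k,m)^{-1}f(T/m).$$
It has $M_z=I$, but it depends on $k$. Plugging in an estimate of $k$ creates bias, both because the estimate enters nonlinearly and because it is correlated with $T$. The number of refusals lets us avoid both problems.

**Lemma 1.** *Under Assumptions 1–2 and given $(S=s,\mathcal F_g)$, the variables $Z,T,V$ are independent, with $T\sim\mathrm{Bin}(k,s)$ and $V\sim\mathrm{Bin}(m-k,s)$. For any matrix-valued function $H$ on $\{0,\dots,m\}$ and any $s>0$, let*
$$\widehat H(s,v)=\sum_{j=0}^v\binom vj s^{-j}(1-1/s)^{v-j}H(m-j).\tag{2}$$
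*Then $\mathbb E[\widehat H(s,V)\mid S=s,\mathcal F_g]=H(k)$. Consequently the instrument*
$$w_z=\mathbb 1\{S>0\}\,\widehat H(S,V)\,f(T/m)\tag{3}$$
*has $M_z(k,m)=H(k)Q_z(k,m)$.*

### 3.2 An Exact Instrumental Variables Approach

**Theorem 1.** *Under Assumptions 1–3, let $w_z$ be given by (3), with $H(k)$ the Moore–Penrose inverse of $Q_z(k,m)$. Then $w_z$ is exact, and*
$$
\begin{aligned}
\mathbb E[(1-Z)w_0Y\mid N_g]&=\mathbb E[\theta\mid N_g],\\
\mathbb E[Dw_1Y\mid N_g]&=\mathbb E[C\psi\mid N_g],\\
\mathbb E[(Z-D)w_1Y\mid N_g]&=\mathbb E[(1-C)\theta\mid N_g].
\end{aligned}
$$
*The parameters in (1) are therefore identified from the observed data, whatever the distribution of group size. Conversely, if there is an interior saturation and $Q_0$ is singular at a support point, then $\mathbb E_*\theta$ is not identified, even when $k$ is observed.*

Knowledge of the share of compliers thus adds nothing to the identification of (1).

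**Remark (Two-sided non-compliance).** The argument also covers always-takers, an extension that DGOS leave open. Assume that there are no defiers, and use only interior saturations. Suppose that a person has $a$ always-taker neighbors and $b$ never-taker neighbors. The number of her neighbors treated without an offer is $\mathrm{Bin}(a,1-s)$, and $V\sim\mathrm{Bin}(b,s)$. These two counts and $\bar D$ depend on offers to three disjoint sets of people. Applying the inversion (2) in each of $a$ and $b$ therefore gives exact instruments whenever $Q_z(a,b,m)$ is invertible.

The four means $\mathbb E[\mathbb 1\{Z=z,D=d\}w_zY\mid N_g]$ then identify the mean of $\theta$ for never-takers and of $\psi$ for always-takers. Their differences identify both means for compliers.

## 4 Estimation and Inference

### 4.1 The Estimators

The instrument in Theorem 1 can have variance exponentially large in $m$. The question for inference is whether bias and variance can be controlled together.

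We use the four just-identified regressions of DGOS with new instruments:
$$\hat\vartheta=\Big(\sum_{g,i}\mathcal Z_{ig}X_{ig}'\Big)^{-1}\sum_{g,i}\mathcal Z_{ig}Y_{ig}.$$
The target is $\vartheta=(\mathbb E_*\Lambda)^{-1}\mathbb E_*[\Lambda b]$, with the following entries. Pairs denote stacked vectors.

| | $\mathcal Z$ | $X$ | $b$ | $\Lambda$ |
|---|---|---|---|---|
| (i) | $\big((1-Z)w_0,\ Zw_1-(1-Z)w_0\big)$ | $\big(f(\bar D),\,Df(\bar D)\big)$ | $(\theta,\psi-\theta)$ | $\mathrm{diag}(1,C)\otimes I$ |
| (ii) | $Dw_1$ | $f(\bar D)$ | $\psi$ | $CI$ |
| (iii) | $(Z-D)w_1$ | $f(\bar D)$ | $\theta$ | $(1-C)I$ |
| (iv) | $(1-Z)w_0$ | $f(\bar D)$ | $\theta$ | $I$ |

The design and basis are fixed, but the distribution of $\mathcal F_g$ may change with $G$. Let $\underline n$ be the smallest group size in its support.

**Assumption 4 (Regularity).** Uniformly in $G$: $k/m\ge c_L>0$; $\mathbb E_*C$ is bounded away from zero and one; and $\mathbb E[\rho_g^\nu(1+\|\theta\|^\nu+\|\psi\|^\nu)]$ is bounded for some $\nu>2$.

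DGOS also impose the lower bound $c_L$. We use a bounded moment in place of their slowly growing moments. Define
$$P_g=\frac{\rho_g}{N_g}\sum_i\mathcal Z_{ig}(Y_{ig}-X_{ig}'\vartheta),\qquad J=\mathbb E_*\Lambda,\qquad \Sigma_G=J^{-1}\mathrm{Var}(P_g)J^{-1}.$$

Call $\hat\vartheta$ *asymptotically valid* if $\Sigma_G$ is bounded and, whenever $\Sigma_G\to\Sigma$, both of the following hold: $\sqrt G(\hat\vartheta-\vartheta)\to_dN(0,\Sigma)$, and the usual group-clustered variance estimator is consistent for $\Sigma$. Call it *oracle equivalent* if it differs by $o_{\mathbb P}(G^{-1/2})$ from the estimator that uses $w_z^\circ$.

Write $\|\cdot\|_\nu$ for the $L^\nu$ norm given $(k,m)$. Let $\mathsf b$ and $\mathsf v$ be the suprema of $\|M_z-I\|$ and $\|w_z\|_\nu$, taken over the support of $(k,m)$ and the values of $z$ that the regression uses.

**Lemma 2.** *Let Assumptions 1, 2 and 4 hold.*

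*(i) If $\mathsf b+\mathsf v/\sqrt G\to0$, then $\hat\vartheta-\vartheta=O_{\mathbb P}(\mathsf b+\mathsf v/\sqrt G)$.*

*(ii) If $\mathsf v=O(1)$ and $\sqrt G\,\mathsf b\to0$, then $\hat\vartheta$ is asymptotically valid. If also $w_z^\circ$ is bounded and $\sup\|w_z-w_z^\circ\|_2\to0$, it is oracle equivalent.*

When group sizes are bounded, the instrument in Theorem 1 takes finitely many values. It then gives asymptotically valid inference for every basis that satisfies the rank condition.

For lower bounds, we say that a parameter *cannot be estimated to accuracy $\delta$* at $(n,G)$ if there are two distributions with the following properties. Both satisfy the stated assumptions, with constants free of $(n,G)$, and both have all groups of size $n$. Every estimator errs by at least $\delta$ with probability at least $1/4$ under one of them.

### 4.2 Polynomial Outcome Models

Let $f(x)=(1,x,\dots,x^p)'$ with $p\ge1$, and suppose that there are at least $p+1$ interior saturations. DGOS show that this many are needed for $Q_0$ to stay well conditioned in large groups.

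**Theorem 2.** *In this model, let Assumptions 1–4 hold.*

*(i) If $s^*\ge1/2$, there are exact instruments whose moments of every order are bounded uniformly in group size. The estimator is asymptotically valid for arbitrary group sizes.*

*(ii) For any $s^*$, there are instruments for which the estimator is asymptotically valid whenever $\underline n\ge A\log G$. Here $A$ is any constant larger than $[2c_L\log(1/(1-\underline s))]^{-1}$.*

*In both cases the estimator is oracle equivalent if $\underline n\to\infty$. The instruments depend only on the design and on $p$.*

The design of Crépon et al. (2013) has interior saturations $1/4$, $1/2$ and $3/4$. Part (i) therefore covers both linear and quadratic models in that design.

The instruments are explicit. In the linear model, the one in part (ii) is, for $S>0$,
$$w_z=\mathrm{diag}\Big(1,\ \frac{mS}{T+1}\Big[1-\Big(1-\frac{\underline s}{S}\Big)^{T+1}\Big]\Big)\,\Gamma_z^{-1}\binom1S,\qquad \Gamma_z=\mathbb E[\omega_z(S)f(S)f(S)'].$$
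It satisfies $M_z=\mathrm{diag}\big(1,\,1-(1-\underline s)^k\big)$.

The construction rests on the identity $\mathbb E[(1-u/s)^T]=(1-u)^k$. Integrating over $u\in[0,1]$ produces the reciprocal of $k+1$. The weight $(1-u/s)^T$ stays bounded on this whole range exactly when $s\ge1/2$. One such interior saturation is enough, because its groups can be reweighted to imitate several nearby saturations. The next result shows that no other method can lower the threshold.

**Theorem 3.** *In this model, suppose that $s^*<1/2$ and that*
$$c_L\log\frac1{c_L}+(1-c_L)\log\frac1{1-c_L}<\frac{1-c_L}{2}\log\frac1{4s^*(1-s^*)},\tag{4}$$
*as is true for all small $c_L$. There are $\kappa>0$ and $n_0$ such that, if $n_0\le n\le\kappa\log G$, the coefficient on $\bar D$ in $\mathbb E_*\theta$ cannot be estimated to accuracy $e^{\kappa n}G^{-1/2}$ under Assumptions 1–4.*

So a design permits $\sqrt G$-consistent estimation at all group sizes and for every $c_L>0$ if and only if it has a saturation in $[1/2,1)$. Adding saturations of 0% or 100% does not help. When (4) holds, the parametric rate is attainable for bounded groups and for large groups, but fails in between.

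### 4.3 General Basis Functions

For $\beta>0$, let $\mathcal C^\beta$ be the functions with $\lceil\beta\rceil-1$ bounded derivatives, the last of them Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$. Thus $\beta=1$ means Lipschitz, which is the condition under which DGOS verify their regularity assumption.

**Assumption 5 (Smooth Basis).** $f\in\mathcal C^\beta$. For each $z$ used by the regression, the smallest eigenvalue of $Q_z$ is at least a known $\underline\sigma>0$ on the support of $(k,m)$.

**Theorem 4.** *Under Assumptions 1, 2, 4 and 5, the following hold.*

*(i) There are instruments for which*
$$\hat\vartheta-\vartheta=O_{\mathbb P}\big(G^{-1/2}+(\underline n\log G)^{-\beta/2}\big).$$
*In particular, $\hat\vartheta$ is consistent for arbitrary group sizes.*

*(ii) There are instruments for which $\hat\vartheta$ is asymptotically valid and oracle equivalent if $G/(\underline n\log\underline n)^\beta\to0$.*

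*(iii) If $1\notin\mathcal S$, there is an $\epsilon>0$ such that $G/\underline n^{\beta+\epsilon}\to0$ suffices in (ii).*

When Assumption 5 holds for $z=0$, groups with $S=1$ can be discarded, because the interior saturations contribute at least $\underline s\,Q_0$ to $Q_1$. Part (iii) then applies. Hence, for a Lipschitz basis and the full uniform rank condition of DGOS, groups of size $G^{1-\epsilon'}$ suffice for some $\epsilon'>0$.

The next theorem shows that some polynomial growth is unavoidable.

**Theorem 5.** *For every $\beta>0$ there is a fixed basis $f=(1,\phi)'\in\mathcal C^\beta$ with the following properties. Take $c_L=0.4$ and two equally likely saturations, $1/2$ and $\bar s$. Let the target be the second coordinate of $\mathbb E_*[\theta\mid C=0]$, and let $n$ and $G$ be large, with $n\ge(\log G)^2$.*

*(i) If $\bar s=1$, the target cannot be estimated to accuracy $\kappa(n\log G)^{-\beta/2}$ under Assumptions 1–5, with Assumption 5 imposed for $z=1$.*

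*(ii) For every $\epsilon\in(0,1/8)$ there is an $\bar s<1$ such that the target cannot be estimated to accuracy $\kappa G^{-\epsilon}n^{-\beta/2}$, even with Assumption 5 imposed for both values of $z$.*

*Here $\kappa>0$ does not depend on $(n,G)$. If $n$ is large but less than $(\log G)^2$, then in both cases the target cannot be estimated to accuracy $e^{\sqrt n/4}G^{-1/2}$.*

The target is estimated by regression (iii), which uses only $z=1$. Part (i) thus matches the second term in Theorem 4(i); the first term is the usual parametric bound. It also shows that, as $n\to\infty$, uniform $\sqrt G$-consistency requires $G=O((n\log n)^\beta)$. This is the condition of Theorem 4(ii), with $O$ in place of $o$. Part (ii) shows that the gain in Theorem 4(iii) cannot be made uniform over designs.

## 5 Conclusion

In the model of DGOS, identification requires neither large groups nor knowledge of the share of compliers. Whether inference requires large groups depends on the basis and on the design. For polynomial models there is a simple rule for experimenters: include a saturation of at least 50% but less than 100%.

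Some finer questions remain open. For $s^*<1/2$, we have not found the exact values of $c_L$ at which the failure in Theorem 3 occurs. For a given design with only interior saturations, we have not found the best exponent in Theorem 4(iii). Our arguments use Bernoulli offers and do not cover designs that fix the number of offers in each group. All results maintain individualized offer response, and we have not studied finite-sample performance by simulation.

## Appendix A: Proofs

Throughout, $\kappa$ and $A$ are small and large positive constants that may change from line to line. They, and the constants implicit in $\lesssim$, do not depend on $k$, group size or $G$. We write $\Delta H(k)=H(k+1)-H(k)$.

### Proof of Lemma 1

Given $(S,\mathcal F_g)$, the variables $Z,T,V$ count the offers made to three disjoint sets of people. This gives the first claim.

Let $\mathsf B H(k)=H(k-1)$, so that $\widehat H(s,V)=(1-1/s+\mathsf B/s)^VH(m)$. Number the never-taker neighbors $1,\dots,m-k$ and put $\xi_j=Z_j/s-1$. The operator $\mathsf B(1-\xi_j\Delta)$ equals $1-1/s+\mathsf B/s$ if $Z_j=1$, and equals the identity otherwise. Therefore
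$$\widehat H(s,V)=\prod_{j=1}^{m-k}(1-\xi_j\Delta)\,H(k)=\sum_{j=0}^{m-k}(-1)^je_j(\xi)\,\Delta^jH(k),\tag{A.1}$$
where $e_j$ is the $j$th elementary symmetric polynomial. The $\xi_j$ are independent with mean zero, so the mean of (A.1) is $H(k)$. Since $V$ is independent of $T$, the formula for $M_z$ follows. ∎

### Proof of Theorem 1

Exactness follows from Lemma 1. By Assumption 1,
$$(1-Z)Y=(1-Z)f(\bar D)'\theta,\quad DY=CZf(\bar D)'\psi,\quad (Z-D)Y=(1-C)Zf(\bar D)'\theta.$$
Multiply by the instruments and condition on $\mathcal F_g$. The results are $M_0\theta$, $CM_1\psi$ and $(1-C)M_1\theta$, which gives the three identities. Also $\mathbb E[C\mid N_g]=\mathbb E[D\mid Z=1,N_g]$. Averaging over the observed distribution of $N_g$ identifies (1).

For the converse, let $v\neq0$ be a null vector of $Q_0(k,m)$. An interior saturation gives every $t\le k$ positive probability, so $f(t/m)'v=0$ for all such $t$. Add $v$ to $\theta$ and $\psi$ for everyone with this value of $(k,m)$. The data are unchanged, but $\mathbb E_*\theta$ changes. ∎

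### Proof of Lemma 2

Let $J_g=\rho_gN_g^{-1}\sum_i\mathcal Z_{ig}X_{ig}'$, so that $\hat\vartheta-\vartheta=(\sum_gJ_g)^{-1}\sum_gP_g$. In each row of the table, $\mathcal ZY=\mathcal ZX'b$. By Lemma 1, $\mathbb E[\mathcal ZX'\mid\mathcal F_g]=M\Lambda$. Here $M=M_1$ in rows (ii) and (iii), $M=M_0$ in row (iv), and in row (i)
$$M=\begin{pmatrix}M_0&0\\M_1-M_0&M_1\end{pmatrix}.$$
Because $\mathbb E_*[\Lambda(b-\vartheta)]=0$,
$$\mathbb EP_g=\mathbb E_*[(M-I)\Lambda(b-\vartheta)]=O(\mathsf b),\qquad \mathbb EJ_g=J+O(\mathsf b).$$
Apply Jensen's inequality to the average over $i$ and condition on $\mathcal F_g$. Assumption 4 then gives $\mathbb E\|P_g\|^\nu+\mathbb E\|J_g\|^\nu\lesssim\mathsf v^\nu$. Since $J^{-1}$ is bounded, Chebyshev's inequality proves (i).

Under the conditions of (ii),
$$\sqrt G(\hat\vartheta-\vartheta)=J^{-1}G^{-1/2}\sum_g(P_g-\mathbb EP_g)+o_{\mathbb P}(1),$$
and Lyapunov's theorem applies. The estimated group scores are $P_g-J_g(\hat\vartheta-\vartheta)$. Bounded moments of order $\nu>2$ give a weak law for $P_gP_g'$ and imply $G^{-1}\sum_g\|J_g\|^2=O_{\mathbb P}(1)$. Hence the clustered variance estimator is consistent.

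The same expansion holds with $w_z^\circ$. The difference between the two leading terms has variance $\lesssim\sup\|w_z-w_z^\circ\|_2^2$, which proves oracle equivalence. ∎

### Proof of Theorem 2

Fix $z$. By Assumption 3, $k\ge p$. Write $(t)_b=t(t-1)\cdots(t-b+1)$ and $\tilde f_b(T)=(T)_b/m^b$ for $0\le b\le p$. Then $f(T/m)=U_m\tilde f(T)$, where $U_m$ is a known unit triangular matrix equal to $I+O(1/m)$. We construct $v=(v_0,\dots,v_p)'$ with $\mathbb E[\omega_z(S)v\tilde f'\mid k,m]$ equal or close to $I$. We then set $w_z=(U_m')^{-1}v$ for $S>0$.

**Step 1: Three identities.** Differentiating the binomial generating function shows that, for $T\sim\mathrm{Bin}(k,s)$,
$$\mathbb E\big[(1-u/s)^T(T)_b\big]=(k)_b\,(s-u)^b(1-u)^{k-b}.\tag{A.2}$$
The beta integral gives, for $1\le a\le k$,
$$\frac{(k)_a}{(a-1)!}\int_0^1u^{a-1}(1-u)^{k-a}\,du=1.\tag{A.3}$$

The matrix $\Gamma_z=\mathbb E[\omega_z(S)f(S)f(S)']$ is invertible because there are $p+1$ interior saturations. Let
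$$\ell_a(s,u)=\frac1{a!}\,\partial_u^af(u)'\,\Gamma_z^{-1}f(s).$$
Every polynomial $P$ of degree at most $p$ satisfies $\mathbb E[\omega_z(S)\ell_0(S,u)P(S)]=P(u)$. Differentiating $a$ times in $u$, and then choosing $P$, gives
$$\mathbb E\big[\omega_z(S)\,\ell_a(S,u)(S-u)^b\big]=\mathbb 1\{a=b\}.\tag{A.4}$$

**Step 2: The main term.** Put $v_0=\ell_0(S,0)$. By (A.2) and (A.4) at $u=0$, we have $\mathbb E[\omega_zv_0\tilde f_b\mid k,m]=\mathbb 1\{b=0\}$. For $a\ge1$, put
$$v_a^{(1)}=\frac{m^a}{(a-1)!}\int_0^{\underline s}u^{a-1}\ell_a(S,u)(1-u/S)^T\,du.$$
By (A.2) and (A.4),
$$\mathbb E[\omega_zv_a^{(1)}\tilde f_b\mid k,m]=\mathbb 1\{a=b\}\frac{(k)_a}{(a-1)!}\int_0^{\underline s}u^{a-1}(1-u)^{k-a}\,du.\tag{A.5}$$

On this range $0\le1-u/S\le e^{-u}$, so $|v_a^{(1)}|\lesssim(m/(T+1))^a$. The Chernoff bound $\mathbb P(T\le ks/2)\le e^{-ks/8}$ and the condition $k\ge c_Lm$ show that all moments of $v_a^{(1)}$ are uniformly bounded.

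If we take $v_a=v_a^{(1)}$, then (A.3) and (A.5) give $\|M_z-I\|\lesssim m^p(1-\underline s)^{c_Lm}$. Lemma 2 now proves the validity claim in (ii).

**Step 3: Removing the remaining bias when $s^*\ge1/2$.** For $l=1,\dots,K$, let
$$\sigma_l=s^*+\frac{l(1-s^*)}{2K\sqrt m},\qquad R_l=\Big(\frac{\sigma_l}{s^*}\Big)^{T+V}\Big(\frac{1-\sigma_l}{1-s^*}\Big)^{m-T-V}.$$
Then $R_l$ is the likelihood ratio that changes the neighbors' saturation from $s^*$ to $\sigma_l$. Let $\Pi_1,\dots,\Pi_K$ be the Lagrange polynomials for the nodes $\sigma_l$. As in (A.4),
$$\sum_l\frac{\Pi_l^{(a)}(u)}{a!}(\sigma_l-u)^b=\mathbb 1\{a=b\}.$$
Define
$$v_a^{(2)}=\frac{\mathbb 1\{S=s^*\}}{\pi_{s^*}\,\omega_z(s^*)}\sum_{l=1}^KR_l\,\frac{m^a}{(a-1)!}\int_{\underline s}^1u^{a-1}\frac{\Pi_l^{(a)}(u)}{a!}(1-u/\sigma_l)^T\,du.$$
By (A.2) at saturation $\sigma_l$, the variable $v_a^{(2)}$ satisfies (A.5) with the integral taken over $[\underline s,1]$. By (A.3), the choice $v_a=v_a^{(1)}+v_a^{(2)}$ is exact.

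It remains to bound $v_a^{(2)}$. We use three facts.

- The nodes are spaced at distance of order $m^{-1/2}$, so $|\Pi_l^{(a)}|\lesssim m^{p/2}$ on $[0,1]$.
- At saturation $s^*$, $R_l$ is a product of $m$ independent factors of the form $1+O(m^{-1/2})$, each with mean one. Each of its moments is therefore $(1+O(1/m))^m=O(1)$.
- Since $\sigma_l\ge1/2+\kappa/\sqrt m$, for $u\in[\underline s,1]$ we have $|1-u/\sigma_l|\le\max\{1-\underline s,\ 1/\sigma_l-1\}\le1-\kappa/\sqrt m$.

Now $\mathbb E(1-\kappa/\sqrt m)^T\le\exp(-\kappa s^*c_L\sqrt m)$. By the Cauchy–Schwarz inequality, for every fixed $\nu$,
$$\|v_a^{(2)}\|_\nu\lesssim m^{3p/2}e^{-\kappa\sqrt m}.$$
This is bounded and tends to zero. Lemma 2 proves the validity claim in (i).

**Step 4: Oracle equivalence.** Consider any sequence with $m\to\infty$ and $k/m\to c\ge c_L$, and fix $S=s>0$. Then $T/m\to cs$ in probability. Substituting $u=y/m$ and using dominated convergence gives
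$$v_a^{(1)}\to_p\frac{\ell_a(s,0)}{(a-1)!}\int_0^\infty y^{a-1}e^{-cy}\,dy=c^{-a}\ell_a(s,0).$$
With $D_c=\mathrm{diag}(1,c,\dots,c^p)$, it follows that $w_z\to_pD_c^{-1}\Gamma_z^{-1}f(s)$.

Also $Q_z\to D_c\Gamma_zD_c$ and $f(T/m)\to_pD_cf(s)$. Thus $w_z^\circ$ is bounded and has the same limit. Bounded higher moments upgrade this to $\|w_z-w_z^\circ\|_2\to0$. Compactness of $[c_L,1]$ makes the convergence uniform, and Lemma 2 applies. ∎

### Proof of Theorem 4

For a matrix-valued function $H$ on $\{0,\dots,m\}$, define
$$[H]_\Omega=\max_{k+j\le m}\Omega^{-j}\|\Delta^jH(k)\|.$$
This norm is nonincreasing in $\Omega$. The discrete Leibniz rule gives
$$[H_1H_2]_{\Omega_1+\Omega_2}\le[H_1]_{\Omega_1}[H_2]_{\Omega_2}.\tag{A.6}$$

**Lemma A.1.** *At each positive saturation, $\|\widehat H(s,V)-H(k)\|_\nu\lesssim[H]_\Omega\,\sqrt m\,\Omega\,e^{Am\Omega^2}$.*

*Proof.* The $\xi_j$ in (A.1) are bounded and centered. Hence $\mathbb E|1+x\xi_j|^\nu\le1+A|x|^2$ for complex $|x|\le1$. Apply Cauchy's formula to $\prod_i(1+x\xi_i)$ on the circle $|x|^2=j/m$. This gives
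$$\|e_j(\xi)\|_\nu\le(m/j)^{j/2}e^{Aj}\le(Am)^{j/2}/\sqrt{j!}.$$
Insert this in (A.1), with $y=\sqrt{Am}\,\Omega$. By the Cauchy–Schwarz inequality, $\sum_{j\ge1}y^j/\sqrt{j!}\le\sqrt2\,ye^{y^2}$. ∎

**Step 1: Smoothing.** Extend $F=ff'$ to a compactly supported, symmetric-matrix-valued $\mathcal C^\beta$ function on $\mathbb R$. Fix an even Schwartz function $\mathcal K$ whose Fourier transform $\widehat{\mathcal K}$ equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. For $\tau\ge1$, write $F_\tau=F*\tau\mathcal K(\tau\,\cdot)$.

All moments of $\mathcal K$ of positive order vanish, so Taylor's theorem gives $\|F-F_\tau\|_\infty\lesssim\tau^{-\beta}$. We also use Bernstein's inequality: a bounded function $\Phi$ with spectrum in $[-\tau,\tau]$ satisfies $\|\Phi^{(j)}\|_\infty\le\tau^j\|\Phi\|_\infty$.

Let $Q^\tau(k)$ be $Q_z(k,m)$ with $F_\tau$ in place of $F$. For $T\sim\mathrm{Bin}(k,s)$, the $j$th difference in $k$ of $\mathbb E\Phi(T/m)$ is $s^j$ times the mean of the $j$th difference of $\Phi$ with step $1/m$. Take $\tau_0=m^{1/3}$ and $\tau=\sqrt{m\lambda}$, where $1\le\lambda\le m$. Then
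$$[Q^{\tau_0}]_{\tau_0/m}\lesssim1,\qquad[Q^\tau-Q^{\tau_0}]_{\tau/m}\lesssim m^{-\beta/3},\qquad\|Q^\tau-Q_z\|\lesssim\tau^{-\beta}.\tag{A.7}$$

**Step 2: An approximate inverse.** Let $\Xi$ replace each eigenvalue $x$ of a symmetric matrix by $1/\max(x,\underline\sigma)$. This map is bounded and Lipschitz, and $\Xi(Q_z)=Q_z^{-1}$ on the support. Put $\beta_1=\min(\beta,1)$, $\bar Q(x)=\mathbb E[\omega_z(S)F(xS)]$, and
$$H_0(k)=(\Xi\circ\bar Q)_{\tau_0}(k/m).$$
Then $[H_0]_{\tau_0/m}\lesssim1$. The function $\Xi\circ\bar Q$ is Hölder with exponent $\beta_1$, and $\|Q_z(k,m)-\bar Q(k/m)\|\lesssim m^{-\beta_1/2}$. So on the support, $\|I-H_0Q^\tau\|\lesssim m^{-\beta_1/3}$.

With $r=\lceil3\beta/\beta_1\rceil$, define
$$H^\tau=\sum_{j=0}^{r-1}(I-H_0Q^\tau)^jH_0,$$
and let $w_z$ be the instrument (3) built from $H^\tau$. By Lemma 1,
$$I-M_z=(I-H_0Q^\tau)^r+H^\tau(Q^\tau-Q_z).$$
Therefore
$$\|M_z-I\|\lesssim m^{-\beta}+\|Q^\tau-Q_z\|\lesssim(m\lambda)^{-\beta/2}.\tag{A.8}$$

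**Step 3: Moments.** Define $H^{\tau_0}$ in the same way, using $Q^{\tau_0}$. The difference $H^\tau-H^{\tau_0}$ is a finite sum of products of at most $2r$ factors, each product containing $Q^\tau-Q^{\tau_0}$. By (A.6) and (A.7),
$$[H^{\tau_0}]_{2r\tau_0/m}\lesssim1,\qquad[H^\tau-H^{\tau_0}]_{2r\tau/m}\lesssim m^{-\beta/3}.$$
Apply Lemma A.1 to each of these two pieces. By (A.8), $\|H^\tau-Q_z^{-1}\|\lesssim m^{-\beta/2}$ on the support. Hence, for a fixed constant $A_1\ge\beta$,
$$\|w_z-w_z^\circ\|_\nu\lesssim m^{-1/6}+m^{-\beta/3}e^{A_1\lambda}.\tag{A.9}$$

The instrument (3) built from $H=\Xi(Q_z)$ is exact, and this $H$ has $[H]_2\lesssim1$. After enlarging $A_1$, Lemma A.1 bounds the $L^\nu$ norm of that instrument by a constant times $e^{A_1m}$.

**Step 4: Part (i).** Take $\lambda=\max\{1,\log G/(6A_1)\}$. Use $H^\tau$ in groups with $m\ge\lambda$, and the exact instrument in the others. By (A.8), the bias in each group is $\lesssim(m\log G)^{-\beta/2}$.

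If $m^\beta\ge G^{1/2}$ and $G$ is large, (A.9) gives $\|w_z\|_\nu\lesssim1$. Otherwise $\|w_z\|_\nu\lesssim G^{1/6}$, so
$$\|w_z\|_\nu/\sqrt G\lesssim G^{-1/3}\lesssim(m\log G)^{-\beta/2}.$$
Lemma 2(i) completes the argument.

**Step 5: Part (ii).** Take $\lambda=\max\{1,\beta\log m/(6A_1)\}$. The right side of (A.9) is bounded and tends to zero as $m\to\infty$. By (A.8), $\mathsf b\lesssim(\underline n\log\underline n)^{-\beta/2}$. Apply Lemma 2(ii).

**Step 6: Part (iii).** Keep the instrument of Step 5. Every positive saturation $s$ is now interior. We sharpen the bound on $Q_z-Q^\tau$, which is a weighted sum over $s$ of $\mathbb E(F-F_\tau)(T/m)$.

The part $F-F_m$ is $O(m^{-\beta})$. The remainder $R=F_m-F_\tau$ is $O(m^{-\beta/2})$ and has spectrum in $\{\tau/2\le|t|\le m\}$. The multiplier
$$\Theta(t)=\widehat{\mathcal K}(t/2m)-\widehat{\mathcal K}(2t/\tau)$$
equals one on that set. It is supported in $\{\tau/4\le|t|\le2m\}$ and has $|\Theta'|\lesssim m^{-1/2}$.

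Let $\varphi$ be the characteristic function of $(T-ks)/m$. Then $\|\mathbb ER(T/m)\|$ is at most $\|R\|_\infty$ times the $L^1$ norm of the inverse Fourier transform of $\Theta\varphi$. By the Carlson–Beurling inequality, that norm is
$$\lesssim\|\Theta\varphi\|_{L^2}^{1/2}\,\|(\Theta\varphi)'\|_{L^2}^{1/2}.$$
Since $s$ is interior and $k\ge c_Lm$, for $|t|\le2m$ we have
$$|\varphi(t)|\le e^{-\kappa t^2/m},\qquad|\varphi'(t)|\lesssim(|t|/m)e^{-\kappa t^2/m}.$$
The two squared $L^2$ norms are thus $\lesssim m^{1/2}e^{-\kappa\lambda}$ and $\lesssim m^{-1/2}e^{-\kappa\lambda}$. By (A.8),
$$\|M_z-I\|\lesssim m^{-\beta}+m^{-\beta/2}e^{-\kappa\lambda}\lesssim m^{-(\beta+\epsilon)/2}$$
for some $\epsilon>0$. Apply Lemma 2(ii). ∎

### Preliminaries for the lower bounds

Suppose that the chi-squared divergence between two laws for one group's data is at most $1/(2G)$. The divergence between their $G$-fold products is then at most $e^{1/2}-1<1$, so their total variation distance is at most $1/2$. By Le Cam's two-point argument, a parameter cannot be estimated to an accuracy of half the gap between its two values.

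In both constructions below, $\psi=0$ and $\theta$ is common to all members of a group. We now use $k$, $T$ and $V$ for *whole-group* totals of compliers, acceptances and refusals, with $m=n-1$. Treated people have outcome zero. All untreated people share the single outcome $Y=f(T/m)'\theta$. The two laws are indexed by $0$ and by a number $\eta\in(0,1]$.

### Proof of Theorem 3

Write $s=s^*$, and let
$$q=\frac{1-2s}{2(1-s)}\in(0,\tfrac12),\qquad r=\frac s{1-s},\qquad k_0=\lceil c_Ln\rceil+p+1.$$
Choose $k_0$ members at random to be *sure* compliers. Each remaining member is a complier independently with probability $q$. Let $h=(-1)^{k-k_0}$, and let $\varepsilon$ be an independent standard normal variable. Set
$$\theta=(\varepsilon+\eta h,\ -\eta hm/k,\ 0,\dots,0)'.$$
Assumptions 1–4 hold for large $n$. The outcome is $Y=\varepsilon+\eta d$, where $d=h(1-T/k)\in[-1,1]$.

**Divergence.** Let $O$ collect the saturation, offers and take-up decisions. Its law does not depend on $\eta$. If $d,d'$ are conditionally iid given $O$, the divergence from $\eta=0$ is at most
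$$\mathbb Ee^{\eta^2dd'}-1\le\eta^2\,\mathbb E\big[\mathbb E(d\mid O)^2\big]+\eta^4.$$

Let $j$ be a randomly chosen sure complier. Given the types and offers, $j$ is uniform among all compliers. Therefore $\mathbb E(d\mid O)=\mathbb E(h(1-Z_j)\mid O)$.

Now condition further on $j$ and on the set of sure compliers. The only unknown types are those of the $U$ unoffered members outside that set. The conditional mean of $h$ is therefore $\pm(1-2q)^U$. By Jensen's inequality,
$$\mathbb E\big[\mathbb E(d\mid O)^2\big]\le\mathbb E\Big[(1-S)\big\{S+(1-S)(1-2q)^2\big\}^{n-k_0}\Big]\le r^{n-k_0}.$$
For the last step, the integrand vanishes at $S=1$. Otherwise $S\le s$, and $s+(1-s)(1-2q)^2=r$.

Take $\eta=\frac13G^{-1/2}r^{-(n-k_0)/2}$. If $r^{-2n}\le G$, then $\eta\le1$ and the divergence is at most $1/(9G)+1/(81G)$.

**Gap.** Using $1/k=\int_0^1x^{k-1}dx$, the gap in the slope is
$$\eta m\,\big|\mathbb E[h/k]\big|=\eta m\int_0^1x^{k_0-1}(1-q-qx)^{n-k_0}\,dx.$$
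The integrand is positive. Restricting it to $x\le c_L$ bounds the gap below by
$$\eta\,\frac m{k_0}\,c_L^{k_0}\big[(1-q)(1-c_L)\big]^{n-k_0}.$$
Since $(1-q)^2/r=1/(4s(1-s))$, this is
$$\gtrsim G^{-1/2}\Big\{c_L^{c_L}(1-c_L)^{1-c_L}\,[4s(1-s)]^{-(1-c_L)/2}\Big\}^n.$$
By (4), the term in braces exceeds one. ∎

### Proof of Theorem 5

**Step 1: The basis.** Let $\phi_0$ be smooth on $[0,1]$, equal to one on $[0.2,0.3]$, equal to zero on $[0.45,0.55]$, and strictly decreasing elsewhere. Let $\Psi$ be smooth, with values in $[0,1]$, equal to one on $[-1/2,1/2]$ and zero outside $[-1,1]$. Put
$$\phi(x)=\phi_0(x)+\sum_{\ell\ge\ell_0}2^{-\ell\beta}\,\Psi\big(2^\ell(x-x_\ell)\big),\qquad x_\ell=\frac12+\frac1\ell.$$
For large $\ell_0$, the bumps have disjoint supports in $[0.5,0.51]$ and uniformly bounded $\mathcal C^\beta$ norms. Hence $\phi\in\mathcal C^\beta$.

For $c\in[0.2,1]$ and $\bar s\in[0.99,1]$, the interval $[c/2,c\bar s]$ lies in neither flat part of $\phi_0$. By compactness, $\phi(c/2)-\phi(c\bar s)\ge\kappa$ once $\ell_0$ is large. The limit of $Q_z$ in large groups is therefore uniformly positive definite for $z=1$, and also for $z=0$ if $\bar s<1$. This verifies the required rank conditions for large $n$.

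**Step 2: A signed measure.** Let $L=\lfloor\min\{\log G,\sqrt n\}\rfloor$ and $d=\lfloor\sqrt{n/L}/120\rfloor$. For a finite set of integers $\mathcal J\ni0$, let $\mu_j$ be proportional to $\prod_{i\in\mathcal J\setminus\{j\}}(j-i)^{-1}$, normalized so that $\sum_j|\mu_j|=1$. These are divided difference weights, so they annihilate polynomials of degree at most $|\mathcal J|-2$. Below we use
$$\frac{L!^2}{(L-j)!\,(L+j)!}\le e^{-j^2/(2L)}\qquad(|j|\le L).$$

*For part (i)*, take $\mathcal J=\{\pm1\}\cup\{2j:|j|\le L\}$ and set $a=d$. For $j\ne0$,
$$\Big|\frac{\mu_{2j}}{\mu_0}\Big|\le\frac1{4j^2-1},\qquad\Big|\frac{\mu_{\pm1}}{\mu_0}\Big|=\frac12\prod_{i=1}^L\Big(1-\frac1{4i^2}\Big)^{-1}\le\frac\pi4.$$
Summing gives $|\mu_0|\ge1/4$.

*For part (ii)*, let $L_0=\lceil\delta L\rceil$ for a small $\delta>0$. Take $\mathcal J=\{0\}\cup\{j:L_0<|j|\le L\}$ and set $a=dL_0$. For nonzero $j\in\mathcal J$,
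$$\Big|\frac{\mu_j}{\mu_0}\Big|\le e^{-j^2/(2L)}\prod_{i=1}^{L_0}\frac{j^2}{i^2}\le e^{-j^2/(2L)}\Big(\frac{e|j|}{L_0}\Big)^{2L_0}\le\Big(\frac{2eL}{L_0}\Big)^{L_0}.$$
Choosing $\delta$ small in terms of $\epsilon$ gives $|\mu_0|\ge e^{-\epsilon L}$ for large $L$.

In both cases $\mu$ annihilates polynomials of degree less than $L$, and $d|j|\ge a$ for every nonzero $j\in\mathcal J$.

**Step 3: The two laws.** Choose $\ell$ with $a/(8m)<2^{-\ell}\le a/(4m)$. Then $\ell\ge\ell_0$ for large $n$, and $\ell\lesssim\log n$. Let $k_0$ be the integer nearest to $mx_\ell/\bar s$.

Draw $j$ with probability $|\mu_j|$, and choose $k=k_0+dj$ compliers at random. The possible values of $k$ lie in an interval of length $W=4Ld\le\sqrt{nL}/30$, which is contained in $[0.49n,0.53n]$ for large $n$. Draw a sign $\xi=\pm1$ with $\mathbb E[\xi\mid j]=\eta\,\mathrm{sgn}\,\mu_j$. With $y_j=2^{-\ell\beta}\mathbb 1\{j=0\}$, set
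$$\theta=\frac{\xi}{1-y_j}\,(-y_j,\ 1)',\qquad\text{so that}\qquad Y=\xi\,\frac{\phi(T/m)-y_j}{1-y_j}.$$
The coefficients are bounded, and Assumption 4 holds.

The target is zero when $\eta=0$. In general it equals
$$\frac{\eta}{\mathbb E[n-k]}\sum_j\frac{\mu_j(n-k_0-dj)}{1-y_j}.$$
Because $\mu$ annihilates linear functions, only the contribution of $y_0$ survives. The gap is therefore
$$\gtrsim\eta\,|\mu_0|\,(a/n)^\beta.\tag{A.10}$$

**Step 4: The outcome nearly equals $\tilde Y=\xi\,\mathbb 1\{S=1/2\}$.** At $S=1/2$, Hoeffding's inequality gives $T/m\in[0.2,0.3]$ except with probability $2e^{-\kappa n}$. On that event $Y=\xi$.

At $S=\bar s$, consider the event $|T-\bar sk|\le a/32$. On it, for large $n$:

- If $j=0$, then $|T/m-x_\ell|\le a/(16m)$. So $T/m$ lies on the plateau of bump $\ell$.
- If $j\ne0$, then $|T/m-x_\ell|>a/(4m)$. So $T/m$ lies outside bump $\ell$.
- In either case $|T/m-x_\ell|\lesssim n^{-1/4}$, while every other bump is at distance $\gtrsim(\log n)^{-2}$ from $x_\ell$.

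Thus $\phi(T/m)=y_j$ and $Y=0$.

In part (i) this event is certain. In part (ii), $\delta\sqrt{nL}\lesssim a\le n^{3/4}$. By Bernstein's tail bound, the event fails with probability at most
$$2\exp\Big\{-\frac{(a/32)^2}{2(1-\bar s)n+a}\Big\}.$$
This is at most $2e^{-L}$ if $1-\bar s$ is small in terms of $\delta$ and $n$ is large. In both parts, therefore, $\mathbb P(Y\ne\tilde Y)\lesssim e^{-L}$.

**Step 5: The measure $\mu$ is nearly invisible at $S=1/2$.** Let $\mathsf P_k$ be the law of $(T,V)$ at this saturation. Put $\zeta_1=(1+x)/2$ and $\zeta_2=(1+y)/2$. The generating function of $\Delta^L\mathsf P_k$ is
$$\zeta_1^k\,\zeta_2^{\,n-k-L}\,(\zeta_1-\zeta_2)^L.$$
With $k'=\lceil n/(4L)\rceil$, this is a probability generating function times $[(\zeta_1-\zeta_2)\zeta_1^{k'}\zeta_2^{k'}]^L$.

The coefficients of $(x-1)\zeta_1^{k'}$ have $\ell^1$ norm equal to twice the largest $\mathrm{Bin}(k',1/2)$ probability, which is at most $2/\sqrt{k'}$. The same bound follows for the term in square brackets. Since the $\ell^1$ norm is submultiplicative,
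$$\|\Delta^L\mathsf P_k\|_1\le(4\sqrt{L/n})^L.$$

Expand $\mathsf P_k$ by Newton's formula from the left end of the interval in Step 3. The terms of degree less than $L$ are annihilated by $\mu$. The remainder has norm at most $\binom WL\max_k\|\Delta^L\mathsf P_k\|_1$. Hence
$$\Big\|\sum_j\mu_j\mathsf P_{k_0+dj}\Big\|_1\le\Big(\frac{4eW}{\sqrt{nL}}\Big)^L\le e^{-L}.\tag{A.11}$$

**Step 6: Divergence.** By symmetry within the group, $O=(S,T,V,Y)$ is sufficient. Let $\mathbb E_0$ denote expectation at $\eta=0$, and put $\zeta=\xi\,\mathrm{sgn}\,\mu_j$. The likelihood ratio is $1+\eta\,\mathbb E_0[\zeta\mid O]$. Since $|\zeta|\le1$, the divergence is at most
$$\eta^2\,\mathbb E_0\big|\mathbb E_0[\zeta\mid O]\big|=\eta^2\sup_{|u|\le1}\mathbb E_0[\zeta\,u(O)].$$

By Step 4, replacing $Y$ by $\tilde Y$ changes the supremum by $O(e^{-L})$. After this replacement, groups with $S=\bar s$ contribute zero, because $\xi$ is a fair sign independent of everything else that enters. Groups with $S=1/2$ contribute at most (A.11). The divergence is thus $\lesssim\eta^2e^{-L}$. It is at most $1/(2G)$ for $\eta=\kappa e^{L/2}G^{-1/2}$, and this $\eta$ is at most one because $L\le\log G$.

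If $n\ge(\log G)^2$, then $\eta\gtrsim1$ and $L=\lfloor\log G\rfloor$. The gap (A.10) is $\gtrsim(n\log G)^{-\beta/2}$ in part (i), and $\gtrsim G^{-\epsilon}n^{-\beta/2}$ in part (ii).

If $n<(\log G)^2$, then $L=\lfloor\sqrt n\rfloor$, and in both parts the gap is $\gtrsim G^{-1/2}e^{3\sqrt n/8}n^{-\beta}$. For large $n$, this exceeds $2e^{\sqrt n/4}G^{-1/2}$. ∎
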